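\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title[An invariant disc for $q$-deformed numbers]
{An invariant disc and the radius of convergence of $q$-deformed real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leclere, Morier-Genoud, Ovsienko and Veselov proved that the Taylor series of a
$q$-deformed positive rational has radius of convergence greater than $3-2\sqrt2$,
and greater than $\frac{3-\sqrt5}{2}$ for a special class of rationals.
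We obtain the second, optimal, bound for all positive rationals from the triangle
inequality and Euclid's algorithm.
The reason is that, for $|q|\le\frac{3-\sqrt5}{2}$, the two maps generating these
$q$-rationals send the disc $|z|\le\frac{1+\sqrt5}{2}$ into itself.
Cauchy's inequality then gives the bound for all positive real numbers,
a recent theorem of Etingof and Ovsienko.
\end{abstract}

\maketitle

\section{Introduction}\label{IntroS}

By a classical theorem of Hurwitz, no irrational number is harder to approximate by
fractions than the golden ratio $\varphi=\frac{1+\sqrt5}{2}$.
This note explains why $\varphi$ is also extremal among the $q$-deformed numbers of
Morier-Genoud and Ovsienko~\cite{MO1,MO2}.

Their construction attaches to each real $x>0$ a power series with integer
coefficients
\begin{equation}\label{TayEq}
[x]_q=\varkappa_0+\varkappa_1q+\varkappa_2q^2+\cdots,
\end{equation}
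which represents a rational function when $x$ is rational.
Let $R(x)\in[0,\infty]$ be its radius of convergence.
Leclere, Morier-Genoud, Ovsienko and Veselov~\cite{LMOV} found that $R(\varphi)$
equals
$$
R_\star:=\varphi^{-2}=\frac{3-\sqrt5}{2}=0.381966\ldots
$$
and conjectured that $R(x)\ge R_\star$ for all $x>0$.
Their general results, Theorems~1.2 and~1.3 of~\cite{LMOV}, concern rational $x>0$
and say that
\begin{itemize}
\item[(A)] $R(x)>3-2\sqrt2=0.171572\ldots$ in all cases;
\item[(B)] $R(x)>R_\star$ if every entry of the Hirzebruch--Jung continued fraction
of~$x$ is at least~$4$.
\end{itemize}

We give a short proof of the following statement, which contains both (A) and~(B).

\begin{thm}\label{RatThm}
Let $x>0$ be rational. The function $[x]_q$ has no pole in the closed disc
$D_\star=\{q\in\C:|q|\le R_\star\}$, and
\begin{equation}\label{MainEq}
\bigl|[x]_q\bigr|\le\varphi\qquad\text{for all }q\in D_\star.
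\end{equation}
In particular, $R(x)>R_\star$.
\end{thm}

The bound~\eqref{MainEq} does not depend on~$x$, so it passes to irrational numbers.

\begin{thm}\label{RealThm}
Let $x>0$ be real. The coefficients of~\eqref{TayEq} satisfy
$|\varkappa_k|\le\varphi^{2k+1}$, and hence $R(x)\ge R_\star$.
Moreover, $|[x]_q|\le\varphi$ for $|q|<R_\star$.
\end{thm}

The inequality $R(x)\ge R_\star$ is known, and our contribution is its proof.
Let us describe the earlier arguments.
In~\cite{LMOV}, statements (A) and (B) are obtained separately, by estimating ratios
of consecutive denominators of a $q$-continued fraction and applying Rouch\'e's
theorem.
Elzenaar, Gong, Martin and Schillewaert~\cite{EGMS} reached $R(x)\ge R_\star$ for all
rational $x>0$. They used ping-pong arguments for Kleinian groups, together with the
link to the Burau representation found in~\cite{MOV}.
Etingof~\cite{Et} proved $R(x)\ge3-2\sqrt2$ for real~$x$, and raised this to
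$2-\sqrt3$ with the help of~\cite{EGMS}.
He also found uncountably many $x$ with $R(x)\le R_\star$, which refutes the further
prediction of~\cite{LMOV} that only numbers $\PSL(2,\Z)$-equivalent to~$\varphi$ are
extremal.
The closest work is that of Etingof and Ovsienko~\cite{EO}, who proved
$R(x)\ge R_\star$ for all real $x>0$.
They express $\varkappa_k$ as a signed count of rooted trees and embed these trees
into a class attached to~$\varphi$.
This shows that, among $x\in(1,2)$, each $|\varkappa_k|$ is largest at $x=\varphi$.
That finer statement also yields~\eqref{MainEq} on this interval, and we do not
reprove it.

The proof below uses none of these results, and needs no continued fractions or
counting of zeros.
Its one idea is to bound the value $[x]_q$ from above instead of bounding its
denominator from below. The induction then reduces to the identity
$\varphi^2=\varphi+1$.
Trapping the values of iterated fractional-linear maps in a disc is an old method,
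familiar from Worpitzky's theorem and the ``value regions'' of continued fractions;
see~\cite{JT}. What we add is the observation that, for a suitable pair of maps,
a single disc centred at~$0$ already gives the optimal constant.

Section~\ref{DefS} contains the definitions.
Section~\ref{GoldS} shows where the constants $R_\star$ and $\varphi$ come from, and
serves only to establish their sharpness.
The two theorems are proved in Section~\ref{ProofS}.
In Section~\ref{RootS} we apply them to the roots of numerators and denominators.

\section{Definition and recurrences for $q$-reals}\label{DefS}

\subsection{$q$-rationals}
We adopt the same definition as~\cite{LMOV}; it comes from~\cite{MO1,LM}.

\begin{defn}\label{RatDef}
The $q$-deformation is the unique map $\Q\to\Q(q)$, $x\mapsto[x]_q$, such that
$[0]_q=0$ and
\begin{equation}\label{SLEq}
[x+1]_q=q[x]_q+1,
\qquad\qquad
\left[-\frac1x\right]_q=-\frac{1}{q[x]_q}\quad(x\neq0).
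\end{equation}
\end{defn}

To stay among nonnegative numbers, we replace $x\mapsto-\frac1x$ by
$y\mapsto\frac{y}{y+1}$.
Since $\frac{y}{y+1}=-\frac{1}{y+1}+1$, the rules~\eqref{SLEq} show that its
$q$-deformation is $1-1/[y+1]_q$.
Thus, for every rational $y\ge0$,
\begin{equation}\label{RLEq}
[y+1]_q=1+q[y]_q,
\qquad\qquad
\left[\frac{y}{y+1}\right]_q=\frac{q[y]_q}{1+q[y]_q}.
\end{equation}
These two operations on $y$ generate the Calkin--Wilf tree~\cite{CW}.
Their $q$-versions appear in matrix form in~\cite{MO1}.

\subsection{$q$-irrationals}\label{IrrS}
Let $x>1$ be irrational, and let $(x_n)$ be a sequence of positive rationals tending
to~$x$. By~\cite[Theorem~1]{MO2}, for each $k$ the coefficient of $q^k$ in the Taylor
series of $[x_n]_q$ is constant for large~$n$, and its eventual value does not depend
on the sequence.
This value is, by definition, the coefficient $\varkappa_k$ of~$[x]_q$.
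For irrational $x\in(0,1)$ one sets $[x]_q=([x+1]_q-1)/q$, so by~\eqref{SLEq} the same
description holds there.
Theorem~\ref{RatThm} does not depend on this subsection.

\section{The $q$-golden ratio and the two constants}\label{GoldS}

We recall a computation from~\cite{MO2,LMOV}, and add to it the value of
$[\varphi]_q$ at its nearest singularity.

\begin{prop}\label{GoldProp}
One has $R(\varphi)=R_\star$, and $[\varphi]_q\to\varphi$ as $q\to-R_\star$ with
$|q|<R_\star$.
\end{prop}

\begin{proof}
If positive rationals $x_n$ tend to $\varphi$, then so do $1+\frac{x_n}{x_n+1}$.
By~\eqref{RLEq}, the series $X=[\varphi]_q$ therefore satisfies
$(X-1)(1+qX)=q^2X$. Completing the square gives
$$
(2qX-q^2-q+1)^2=(q^2+3q+1)(q^2-q+1).
$$
The right-hand side has four simple roots: $-R_\star$, $-R_\star^{-1}$ and
$e^{\pm i\pi/3}$.
It thus has a holomorphic square root in the disc $|q|<R_\star$ and in no larger
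concentric disc, whence $R(\varphi)=R_\star$.
As $q\to-R_\star$, the expression $2qX-q^2-q+1$ tends to~$0$.
At this point $q^2=-3q-1$, so the limit of $X$ is
$\frac{q^2+q-1}{2q}=-1-q^{-1}=\varphi^2-1=\varphi$.
\end{proof}

This suggests testing the disc $|z|\le\varphi$ against the maps in~\eqref{RLEq}.

\section{Proof of Theorems~\ref{RatThm} and~\ref{RealThm}}\label{ProofS}

\subsection{The invariant disc}

\begin{lem}\label{DiscLem}
If $|q|\le\varphi^{-2}$ and $|z|\le\varphi$, then $1+qz\ne0$ and
$$
|1+qz|\le\varphi,
\qquad\qquad
\left|\frac{qz}{1+qz}\right|\le\varphi.
$$
\end{lem}

\begin{proof}
We have $|qz|\le\varphi^{-1}$. Since $\varphi^2=\varphi+1$, it follows that
$$
\varphi^{-2}=1-\varphi^{-1}\;\le\;|1+qz|\;\le\;1+\varphi^{-1}=\varphi.
$$
The modulus of the fraction is then at most $\varphi^{-1}/\varphi^{-2}=\varphi$.
\end{proof}

\subsection{Proof of Theorem~\ref{RatThm}}
Let $x=\frac rs$ with integers $r\ge0$ and $s\ge1$.
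We show by induction on $r+s$ that on $D_\star$ the function $[x]_q$ has no pole and
has modulus at most~$\varphi$.
If $r=0$, then $[x]_q=0$. Otherwise one step of Euclid's algorithm gives
$$
x=y+1,\quad y=\frac{r-s}{s}\quad\text{if }r\ge s;
\qquad\quad
x=\frac{y}{y+1},\quad y=\frac{r}{s-r}\quad\text{if }r<s.
$$
In either case the induction hypothesis applies to~$y$.
Formula~\eqref{RLEq} and Lemma~\ref{DiscLem}, with $z=[y]_q$, give the claim for~$x$.

A rational function has finitely many poles. Having none in the closed
disc~$D_\star$, the function $[x]_q$ is holomorphic in a larger concentric disc, so
$R(x)>R_\star$.
\qed

\subsection{Proof of Theorem~\ref{RealThm}}
For rational $x$, Cauchy's inequality and~\eqref{MainEq} give
$$
|\varkappa_k|\le\varphi\,R_\star^{-k}=\varphi^{2k+1}.
$$
For irrational $x$, take $(x_n)$ as in Section~\ref{IrrS}.
Each $\varkappa_k$ is also the $k$th coefficient of some $[x_n]_q$, so it obeys the
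same bound. Hence $R(x)\ge R_\star$.
For $|q|<R_\star$, all the series $[x_n]_q$ are dominated term by term by the
convergent series $\sum_k\varphi^{2k+1}|q|^k$.
Their sums therefore tend to $[x]_q$, and so $|[x]_q|\le\varphi$.
\qed

\begin{rem}
Both constants in~\eqref{MainEq} are optimal.
By the argument just given, a uniform bound on a larger disc would force
$R(\varphi)>R_\star$, and a uniform bound $M<\varphi$ on $D_\star$ would force
$|[\varphi]_q|\le M$ for $|q|<R_\star$.
Each of these contradicts Proposition~\ref{GoldProp}.
\end{rem}

\section{Roots of numerators and denominators}\label{RootS}

Theorem~\ref{RatThm} also recovers the annulus predicted in~\cite{MOV};
compare~\cite{EGMS}.

\begin{cor}\label{AnnCor}
For every rational $x\ne0$, all zeros and poles of $[x]_q$ in $\C\setminus\{0\}$
satisfy $R_\star<|q|<R_\star^{-1}$.
\end{cor}

\begin{proof}
By Theorem~\ref{RatThm} and the rule $[x-1]_q=([x]_q-1)/q$, no $q$-rational has a pole
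with $0<|q|\le R_\star$.
A zero of $[x]_q$ in this region would be a pole of $[-1/x]_q$, so there are no zeros
either.
The region $|q|\ge R_\star^{-1}$ reduces to this one by the identity
$$
[x]_q=-q^{-1}[-x]_{q^{-1}}.
$$
To verify it, call the right-hand side $f(x)$.
The rules~\eqref{SLEq} with $q^{-1}$ in place of $q$ give $f(x+1)=qf(x)+1$ and
$f(x)f(-1/x)=-q^{-1}$.
As $f(0)=0$, the uniqueness in Definition~\ref{RatDef} yields $f(x)=[x]_q$.
\end{proof}

\begin{ex}
The Fibonacci polynomials of~\cite{LMOV} are the numerators and denominators of
$[F_{n+1}/F_n]_q$, where $F_n$ is the $n$th Fibonacci number.
They do not vanish at $q=0$, because $[x]_q=1+q[x-1]_q$ takes the value $1$ there for
every rational $x\ge1$.
By Corollary~\ref{AnnCor}, all their roots lie in $R_\star<|q|<R_\star^{-1}$.
This was observed numerically in~\cite{LMOV}, and proved there with $0.35320\ldots$ in
place of~$R_\star$.
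\end{ex}

\begin{rem}
Particular families can satisfy better bounds than the universal one.
For instance, the inner radius $0.43542\ldots$ obtained in~\cite{LMOV} for the Pell
polynomials relies on their special recurrence, and is not a consequence of
Corollary~\ref{AnnCor}.
\end{rem}

\end{document}
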